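\documentclass[reqno, 11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sca}{\mathrm{Scal}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\begin{document}
\title[Complex Structures on Pinched Six-Spheres]{Sharp $*$-Ricci Estimates and Orthogonal Complex Structures on Pinched Six-Spheres}
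\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 53C15; Secondary: 53C20, 53C55, 53E20}
\keywords{six-sphere, orthogonal complex structure, curvature pinching, $*$-Ricci curvature, Ricci flow}

\begin{abstract}
The theorem of Blanchard and LeBrun says that no complex structure on $\Sph^6$ is orthogonal for the round metric. We study how much curvature pinching is needed for the same conclusion. The standard pointwise obstruction is positivity of the $*$-Ricci curvature. We determine its exact range under three kinds of pinching. The thresholds are $4/7$ for sectional curvature, $2-\sqrt3$ for the curvature operator, and $20/(23+\sqrt{17})$ for sectional-scalar pinching. Our main theorem goes beyond the pointwise obstruction: there is a constant
\[
\delta_0<\tfrac47
\]
such that no metric on $\Sph^6$ with $\delta_0\le K\le1$ admits an orthogonal complex structure. The proof keeps the complex structure fixed and replaces the Levi-Civita connection by its evolution under a short Ricci flow. The quarter-pinched case is not settled here.
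\end{abstract}
\maketitle

\section{Introduction and Main Results}

Curvature restricts the complex structures with which a Riemannian metric can be compatible. The basic example is the theorem of Blanchard \cite{Bla53} and LeBrun \cite{LeB87}: the round six-sphere carries many orthogonal almost complex structures, and none of them is integrable. For a long time, extensions of this theorem to other metrics were regarded as steps toward the nonexistence of any complex structure on $\Sph^6$. The recent constructions of such structures \cite{AC26}, \cite{Eng26}, \cite{Via26} change their meaning. Since every complex structure has Hermitian metrics, the question becomes how far these metrics must be from the round one.

Throughout, an \emph{orthogonal complex structure} on $(M,g)$ is an integrable almost complex structure $J$ with $g(J\cdot,J\cdot)=g$. At a point of a six-manifold, let $K_{\min}$ and $K_{\max}$ be the extreme sectional curvatures, let $\lambda_{\min}$ and $\lambda_{\max}$ be the extreme eigenvalues of the curvature operator, and put $S_0=\sca/30$. All five quantities equal $1$ on the unit sphere.

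\begin{problem}\label{prob}
For which $\delta>0$ does the condition $\delta\le K\le1$ prevent a metric on $\Sph^6$ from admitting an orthogonal complex structure? In particular, does every $\delta>1/4$ have this property?
\end{problem}

Bor and Hern\'andez-Lamoneda \cite{BHL99} used the curvature of the canonical bundle to exclude orthogonal complex structures when $\lambda_{\min}>\frac57\lambda_{\max}>0$. This hypothesis implies $5/7$-pinching of the sectional curvature. Related results near the round metric are due to Tang \cite{Tan06} and Kruglikov \cite{Kru18}; see also \cite{Pha26}. The canonical bundle argument applies whenever the $*$-Ricci curvature is positive, that is, whenever
\begin{equation}\label{eq:introrho}
\Rm_{1212}+\Rm_{1234}+\Rm_{1256}>0
\end{equation}
in all orthonormal frames. The same curvature expression appears in Reznikov's symplectic forms on twistor spaces \cite{Rez93}; see Fine and Panov \cite{FP09} for the associated taming condition in dimension four. Reznikov's pinching constant in dimension six is $4/7$, and at this value \eqref{eq:introrho} can fail. Our main result is that the obstruction to integrability survives below it.

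\begin{theorem}[Below the pointwise threshold]\label{thm:Main}
There is a constant $0<\delta_0<4/7$ with the following property. If a Riemannian metric $g$ on $\Sph^6$ satisfies
\[
\delta_0\le K\le 1,
\]
then $(\Sph^6,g)$ admits no orthogonal complex structure.
\end{theorem}

This is a partial answer to Problem~\ref{prob}. The constant $\delta_0$ comes from a compactness argument and is not explicit, and we do not reach $1/4$.

Explicit constants are available under pointwise hypotheses.

\begin{theorem}[Pointwise pinching]\label{thm:Pointwise}
Let $g$ be a Riemannian metric on $\Sph^6$. Suppose that one of the following inequalities holds at every point and is strict at some point:
\begin{enumerate}[\rm(a)]
\item $K_{\min}\ge\frac47K_{\max}$;
\item $\lambda_{\min}\ge(2-\sqrt3)\lambda_{\max}$;
\item $K_{\min}\ge\dfrac{20}{23+\sqrt{17}}\,S_0$.
\end{enumerate}
Then $(\Sph^6,g)$ admits no orthogonal complex structure.
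\end{theorem}

Part (a) is implicit in the combination of \cite{Rez93} and \cite{BHL99}. We include it because its equality case is needed for Theorem~\ref{thm:Main}. Part (b) lowers the constant $5/7\approx0.714$ of \cite{BHL99} to $2-\sqrt3\approx0.268$. None of the three constants can be decreased in a criterion for \eqref{eq:introrho}; see Theorem~\ref{thm:Sharp}. The estimate behind (c) and the equality discussion for (a) use the four-frame inequality of Ni and Wilking \cite{NW10}, in the rescaled form given by Ge \cite{Ge26}. For (c) we also use the splitting $\Rm=K_{\min}I+E$ as in \cite{Ge26}.

Ricci flow need not keep a metric Hermitian, so Theorem~\ref{thm:Main} cannot be obtained by flowing the metric and applying Theorem~\ref{thm:Pointwise}. We instead keep $g$ and $J$ and use only the connection of the evolved metric. After time $h$, the curvature term of the resulting Chern form has gained a definite multiple of $h$. The change of connection creates a negative term, which the usual derivative estimates also bound by a multiple of $h$. The main point is that this loss is $o(h)$ in the directions where the curvature term is small. This follows from the strong maximum principle and the rigidity of the equality case in (a).

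In Section 2 we set up notation and compute the Chern form of an arbitrary metric connection. The sharp algebraic estimates and Theorem~\ref{thm:Pointwise} are proved in Section 3. Section 4 describes the extremal tensors at pinching $4/7$, and Section 5 contains the Ricci flow argument.

\section{Conventions, Model Tensors and Chern Forms}

For a metric connection $D$ on $(TM,g)$ we write
\[
F^D(X,Y)=D_XD_Y-D_YD_X-D_{[X,Y]}.
\]
For the Levi-Civita connection $\nabla$ we put $\Rm(X,Y,Z,W)=\ip{F^\nabla(X,Y)W}{Z}$, so that $\Rm_{ijij}$ is a sectional curvature. An algebraic curvature tensor $R$ is also regarded as a symmetric bilinear form on $\Lambda^2$, where the bivectors $e_i\wedge e_j$, $i<j$, are orthonormal. Its sectional curvature is denoted by $K_R$. The tensor of constant curvature one is denoted by $I$. On skew-adjoint endomorphisms we use the inner product $\ip AB=-\frac12\tr(AB)$.

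\begin{definition}
For an algebraic curvature tensor $R$ on $\R^6$, with standard basis $e_1,\dots,e_6$, set
\[
\rho(R)=R_{1212}+R_{1234}+R_{1256}.
\]
For a tensor on another Euclidean six-space with an orthonormal frame $e$, the same expression is denoted by $\rho(R;e)$.
\end{definition}

A frame is \emph{adapted} to $J$ if $Je_{2a-1}=e_{2a}$ for $a=1,2,3$. On $\R^6$, the letter $J$ denotes the complex structure to which the standard basis is adapted. The bivector $\omega=\sum_ae_{2a-1}\wedge e_{2a}$ is the same for all adapted frames, and
\begin{equation}\label{eq:rho}
\rho(R;e)=R(e_1\wedge Je_1,\omega).
\end{equation}
This is the $*$-Ricci curvature of $(R,J)$ in the direction $e_1$.

For a skew-adjoint endomorphism $\phi$, we use the standard algebraic curvature tensor
\[
\begin{aligned}
E_\phi(X,Y,Z,W)={}&\ip{\phi X}{Z}\ip{\phi Y}{W}-\ip{\phi X}{W}\ip{\phi Y}{Z}\\
&+2\ip{\phi X}{Y}\ip{\phi Z}{W}.
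\end{aligned}
\]
Its sectional curvature on an orthonormal pair $X,Y$ is $3\ip{\phi X}{Y}^2$. For $0\le\delta\le1$, the model tensor
\begin{equation}\label{eq:model}
P_\delta=I-\frac{1-\delta}{3}E_J
\end{equation}
has $K_{\min}=\delta$ and $K_{\max}=1$. Since $\rho(E_J)=7$, it satisfies
\begin{equation}\label{eq:modelrho}
\rho(P_\delta)=\frac{7\delta-4}{3}.
\end{equation}

When $D=\nabla$, the next lemma is the canonical bundle computation used in \cite{BHL99}. For other connections, it matters that the error is quadratic in $D-\nabla$ and contains no derivative of $J$.

\begin{lemma}\label{lem:Chern}
Let $J$ be an orthogonal complex structure on $(M,g)$, and let $D=\nabla+B$ be a metric connection on $TM$. There is a closed two-form $\gamma_D$ on $M$ such that, for every tangent vector $X$,
\begin{equation}\label{eq:Chern}
\gamma_D(X,JX)\ge\frac12\tr\bigl(JF^D(X,JX)\bigr)-|B_X|^2-|B_{JX}|^2.
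\end{equation}
\end{lemma}

\begin{proof}
Put $A_X=D_XJ$ and $a_X=-\frac12JA_X$. These endomorphisms are skew-adjoint and anticommute with $J$. The connection $D'=D+a$ satisfies $D'J=0$. By the Bianchi identity,
\[
\gamma_D=\frac12\tr\bigl(JF^{D'}\bigr)
\]
is closed. We have
\[
F^D(X,Y)=F^{D'}(X,Y)-(d^{D'}a)(X,Y)+[a_X,a_Y].
\]
The middle term anticommutes with $J$, so its product with $J$ is trace-free. Moreover $[a_X,a_Y]=\frac14[A_X,A_Y]$ and $\tr(J[A_X,A_Y])=2\tr(JA_XA_Y)$. Hence
\begin{equation}\label{eq:Chern2}
\gamma_D(X,Y)=\frac12\tr\bigl(JF^D(X,Y)\bigr)+\frac12\ip{JA_X}{A_Y}.
\end{equation}

Integrability of $J$ is equivalent to $\nabla_{JX}J=J\nabla_XJ$. Since $A_X=\nabla_XJ+[B_X,J]$, it follows that
\[
JA_X-A_{JX}=J[B_X,J]-[B_{JX},J].
\]
The norm of the right side is at most $2|B_X|+2|B_{JX}|$. Therefore
\[
\frac12\ip{JA_X}{A_{JX}}\ge-\frac18|JA_X-A_{JX}|^2\ge-|B_X|^2-|B_{JX}|^2,
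\]
and \eqref{eq:Chern} follows from \eqref{eq:Chern2}.
\end{proof}

In an adapted frame,
\begin{equation}\label{eq:trace}
\frac12\tr\bigl(JF^D(X,Y)\bigr)=\sum_{a=1}^3\ip{F^D(X,Y)e_{2a}}{e_{2a-1}}.
\end{equation}
In particular,
\begin{equation}\label{eq:LC}
\gamma_\nabla(e_1,Je_1)\ge\rho(\Rm;e).
\end{equation}

\begin{lemma}\label{lem:Taming}
Let $J$ be an almost complex structure on $\Sph^6$. There is no closed two-form $\gamma$ such that $\gamma(X,JX)\ge0$ for all $X$, with strict inequality for all $X\ne0$ at some point.
\end{lemma}

\begin{proof}
At a fixed point, the two-forms satisfying $\gamma(X,JX)>0$ for all $X\ne0$ form a convex set of nondegenerate forms. This set contains the fundamental form of a Hermitian metric. Thus all its elements have positive cube for the orientation of $J$, and the elements of its closure have nonnegative cube. A form as in the statement would therefore satisfy $\int_{\Sph^6}\gamma^3>0$. This contradicts Stokes' theorem, because $H^2(\Sph^6;\R)=0$.
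\end{proof}

\section{Four-Frame Estimates and the Sharp $*$-Ricci Bounds}

The off-diagonal terms in $\rho$ are controlled by the following inequality. It is \cite[Lemma 3.1]{Ge26}, where it is deduced by rescaling from \cite[Corollary 2.2]{NW10}.

\begin{lemma}\label{lem:Four}
Let $E$ be an algebraic curvature tensor with $K_E\ge0$. In every orthonormal four-frame,
\[
6|E_{1234}|\le E_{1313}+E_{1414}+E_{2323}+E_{2424}+4\sqrt{E_{1212}E_{3434}}.
\]
\end{lemma}

Apply this to $R-K_{\min}I$ and to $K_{\max}I-R$, use $2\sqrt{kl}\le k+l$, and add. The result is Berger's inequality \cite{Ber60}:
\begin{equation}\label{eq:Berger}
|R_{1234}|\le\frac23(K_{\max}-K_{\min}).
\end{equation}

\begin{theorem}[Sharp $*$-Ricci estimates]\label{thm:Sharp}
Every algebraic curvature tensor $R$ on $\R^6$ satisfies
\begin{align}
\rho(R)&\ge\frac{7K_{\min}-4K_{\max}}{3},\label{eq:a}\\
\rho(R)&\ge\frac{(\sqrt3+1)\lambda_{\min}-(\sqrt3-1)\lambda_{\max}}{2},\label{eq:b}\\
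\rho(R)&\ge K_{\min}-\frac{5(\sqrt{17}-3)}{2}\,(S_0-K_{\min}).\label{eq:c}
\end{align}
Equality is attained for arbitrary prescribed values $K_{\min}\le K_{\max}$, $\lambda_{\min}\le\lambda_{\max}$, and $K_{\min}\le S_0$, respectively.
\end{theorem}

\begin{proof}
Inequality \eqref{eq:a} follows from $R_{1212}\ge K_{\min}$ and two applications of \eqref{eq:Berger}. Equality holds for $K_{\max}I-\frac13(K_{\max}-K_{\min})E_J$.

For \eqref{eq:b}, write
\[
R=\frac{\lambda_{\max}+\lambda_{\min}}2\,I+\frac{\lambda_{\max}-\lambda_{\min}}2\,T,
\]
where $T$ has operator norm at most one. Since $|\omega|=\sqrt3$, formula \eqref{eq:rho} gives $\rho(T)\ge-\sqrt3$, which is \eqref{eq:b}. To obtain equality, define $T$ by
\begin{gather*}
T_{1212}=T_{1234}=T_{1256}=-\frac1{\sqrt3},\qquad T_{3434}=T_{5656}=\frac1{\sqrt3},\\
T_{1324}=T_{1526}=-T_{1423}=-T_{1625}=-\frac1{2\sqrt3},
\end{gather*}
with all other independent components zero. The first Bianchi identity holds. On the span of $e_1\wedge e_2$, $e_3\wedge e_4$, $e_5\wedge e_6$, the eigenvalues of $T$ are $1,-1,1/\sqrt3$. The remaining eigenvalues are $0$ and $\pm1/(2\sqrt3)$. Thus the extreme eigenvalues are $\pm1$, and $\rho(T)=-\sqrt3$.

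For \eqref{eq:c}, put $E=R-K_{\min}I$. Then $K_E\ge0$ and $\sca(E)=30(S_0-K_{\min})$. Let
\[
x_a=\sqrt{E_{2a-1,2a,2a-1,2a}},\qquad m=\sum_{i=1}^2\sum_{p=3}^6E_{ipip}.
\]
Lemma~\ref{lem:Four} gives
\[
\rho(E)\ge x_1^2-\frac23x_1(x_2+x_3)-\frac m6.
\]
The least eigenvalue of the quadratic form $x_1^2-\frac23x_1(x_2+x_3)$ is $-\mu$, where
\[
\mu=\frac{\sqrt{17}-3}{6}>\frac16.
\]
Consequently
\[
\rho(E)\ge-\mu\,(x_1^2+x_2^2+x_3^2+m)\ge-\frac\mu2\sca(E).
\]
Since $\rho(R)=K_{\min}+\rho(E)$, this proves \eqref{eq:c}.

An eigenvector for $-\mu$ has the form $(a,b,b)$ with $a,b>0$. Let $\phi$ equal $-aJ$ on $\mathrm{span}\{e_1,e_2\}$ and $bJ$ on the orthogonal complement. Then $\min K_{E_\phi}=0$, and
\[
\rho(E_\phi)=3a^2-4ab=-3\mu(a^2+2b^2)=-\frac\mu2\sca(E_\phi).
\]
Hence $K_{\min}I+tE_\phi$ gives equality in \eqref{eq:c} for every $t\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Pointwise}]
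We have
\[
\frac{\sqrt3-1}{\sqrt3+1}=2-\sqrt3,\qquad
\frac{5(\sqrt{17}-3)}{2+5(\sqrt{17}-3)}=\frac{20}{23+\sqrt{17}}.
\]
So (a), (b) and (c) say that the right sides of \eqref{eq:a}, \eqref{eq:b} and \eqref{eq:c}, respectively, are nonnegative. In each case $\rho(\Rm;e)\ge0$ for all orthonormal frames, with strict inequality for all frames at some point. If an orthogonal complex structure existed, then \eqref{eq:LC} would contradict Lemma~\ref{lem:Taming}.
\end{proof}

\section{Extremal Tensors at Pinching $4/7$}

For $\delta<4/7$, the tensor $P_\delta$ has negative $*$-Ricci curvature by \eqref{eq:modelrho}. To pass this threshold we need precise information about equality at $\delta=4/7$. Write $V_1=\mathrm{span}\{e_1,e_2\}$ and $V'=V_1^\perp$.

\begin{lemma}\label{lem:Equality}
Let $R$ be an algebraic curvature tensor on $\R^6$ with $4/7\le K_R\le1$ and $\rho(R)=0$. Then
\begin{equation}\label{eq:face}
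R(Z,\cdot,\cdot,\cdot)=P_{4/7}(Z,\cdot,\cdot,\cdot)\qquad\text{for all }Z\in V_1.
\end{equation}
In particular,
\begin{equation}\label{eq:faceRic}
\Ric(R)(Z,\cdot)=\frac{32}{7}\ip{Z}{\cdot}\qquad\text{for all }Z\in V_1.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z\in V_1$ and $Y\in V'$ be unit vectors, and complete $Z,JZ,Y,JY$ to an adapted frame. Since $Z\wedge JZ=e_1\wedge e_2$, formula \eqref{eq:rho} shows that $\rho$ vanishes in this frame too. Its first term is at least $4/7$. By \eqref{eq:Berger}, each of the other two is at least $-2/7$. Hence
\begin{equation}\label{eq:eq1}
K_R(V_1)=\frac47,\qquad R(e_1,e_2,Y,JY)=-\frac27.
\end{equation}
By \eqref{eq:Berger}, the linear form $R(e_1,e_2,Y,\cdot)$ on $V'$ has norm at most $2/7$. Equality in the Cauchy--Schwarz inequality now gives
\begin{equation}\label{eq:eq2}
R(e_1,e_2,Y,Y')=-\frac27\ip{JY}{Y'}\qquad(Y'\in V').
\end{equation}

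Apply Lemma~\ref{lem:Four} to $R-\frac47I$ in the frame $Z,JZ,Y,JY$. By \eqref{eq:eq1}, the left side is $12/7$ and the square root vanishes. Each of the four remaining terms is at most $3/7$, so each equals $3/7$. Thus
\[
K_R(\mathrm{span}\{Z,Y\})=1.
\]

Put $T=R-P_{4/7}$. For both $R$ and $P_{4/7}$, the plane $V_1$ realizes the minimum $4/7$ of the sectional curvature, and $\mathrm{span}\{Z,Y\}$ realizes the maximum $1$. If $u,v$ is an orthonormal basis of a critical plane with curvature $\kappa$, the first variation gives $R(u,v,u,\cdot)=\kappa\ip v\cdot$. Therefore
\begin{equation}\label{eq:eq3}
T(Z,JZ,Z,\cdot)=T(Z,Y,Z,\cdot)=T(Y,Z,Y,\cdot)=0.
\end{equation}

We sort the components of $T$ by the number of entries in $V_1$. Those with at least three such entries vanish by the first identity in \eqref{eq:eq3}.

Let $Z,Z'\in V_1$ and $Y,Y',Y''\in V'$. By \eqref{eq:eq2}, $T(Z,Z',Y,Y')=0$. The second identity in \eqref{eq:eq3} makes $T(Z,Y,Z',Y')$ skew in $Z,Z'$. The Bianchi identity then gives
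\[
2T(Z,Y,Z',Y')=T(Z,Z',Y,Y')=0.
\]

Finally, the third identity in \eqref{eq:eq3} makes $T(Z,Y,Y',Y'')$ totally skew in its last three entries, so it vanishes by the Bianchi identity. This proves \eqref{eq:face}. Since $\Ric(P_{4/7})=(5-\frac37)\ip\cdot\cdot$, contraction gives \eqref{eq:faceRic}.
\end{proof}

Recall Hamilton's quadratic term
\[
Q(R)_{ijkl}=\sum_{p,q}\bigl(R_{ijpq}R_{klpq}+2R_{ipkq}R_{jplq}-2R_{iplq}R_{jpkq}\bigr).
\]

\begin{lemma}\label{lem:Reaction}
Under the hypotheses of Lemma~\ref{lem:Equality}, $\rho(Q(R))>8$.
\end{lemma}

\begin{proof}
Put $k=4/7$ and $r=-2/7$. By \eqref{eq:face}, the components of $R$ with exactly one or exactly three indices in $\{1,2\}$ vanish. Moreover $R_{1212}=k$ and, for $p,q\ge3$,
\begin{gather*}
R_{1p1q}=R_{2p2q}=\delta_{pq},\qquad R_{12pq}=r\ip{Je_p}{e_q},\\
R_{1p2q}=-R_{2p1q}=\frac r2\ip{Je_p}{e_q}.
\end{gather*}
It follows that
\[
Q(R)_{1212}=(2k^2+4r^2)+8+2r^2>8.
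\]
The same formulas give
\[
\sum_{p,q}R_{1p3q}R_{2p4q}=-r,\qquad\sum_{p,q}R_{1p4q}R_{2p3q}=r,
\]
where only the terms with $p\ge3$ and $q\le2$ contribute. Using $R_{3434}\le1$ and $R_{3456}\le2/7$, we get
\[
\begin{aligned}
Q(R)_{1234}&=2r\,(k+R_{3434}+R_{3456})-4r\\
&\ge\frac47\Bigl(2-\frac47-1-\frac27\Bigr)>0.
\end{aligned}
\]
Exchanging the pairs $(e_3,e_4)$ and $(e_5,e_6)$ gives $Q(R)_{1256}>0$.
\end{proof}

\begin{corollary}\label{cor:Eta}
There is $\eta>0$ such that every algebraic curvature tensor $R$ on $\R^6$ with
\[
\frac47-\eta\le K_R\le1+\eta,\qquad\rho(R)\le\eta
\]
satisfies $\rho(Q(R))>6$.
\end{corollary}

\begin{proof}
Bounds on the sectional curvature bound the tensor. If the statement failed, a sequence of counterexamples with $\eta\to0$ would have a limit point $R$ with $4/7\le K_R\le1$, $\rho(R)\le0$ and $\rho(Q(R))\le6$. By \eqref{eq:a}, $\rho(R)=0$. This contradicts Lemma~\ref{lem:Reaction}.
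\end{proof}

\section{Ricci Flow and Nonexistence below the Pointwise Threshold}

We use the following standard facts; see \cite{Ham86}, \cite{Shi89} and \cite[Chapters 2 and 3]{Bre10}. There are constants $t_0,C_0,C_1,\dots>0$ such that, for every closed $(M^6,g)$ with $1/2\le K\le1$, the Ricci flow $g(t)$ with $g(0)=g$ exists on $[0,t_0]$ and satisfies
\begin{equation}\label{eq:Shi}
|\nabla^j\Rm_{g(t)}|\le C_j\,t^{-j/2}\qquad(j\ge0,\ 0<t\le t_0).
\end{equation}
In particular the metrics $g(t)$ are uniformly equivalent. Below, $C$ and the constants implicit in $O(\cdot)$ do not depend on $(M,g)$.

Following Uhlenbeck, define bundle isometries $\iota_t:(TM,g)\to(TM,g(t))$ by
\[
\iota_0=\mathrm{Id},\qquad\partial_t\iota_t=\Ric_{g(t)}^\sharp\circ\iota_t.
\]
Then $\iota_t=\mathrm{Id}+O(t)$. On the fixed Euclidean bundle $(TM,g)$, consider
\[
D^t=\iota_t^{-1}\circ\nabla^{g(t)}\circ\iota_t=\nabla+B^t,\qquad R_t=\iota_t^*\Rm_{g(t)}.
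\]
Each $D^t$ is a metric connection for $g$, and
\begin{equation}\label{eq:evolution}
\partial_tR_t=\Delta_tR_t+Q(R_t),
\end{equation}
where $\Delta_t$ is the Laplacian defined by $D^t$ and $g(t)$. By \eqref{eq:trace}, in a $g$-orthonormal frame adapted to $J$,
\begin{equation}\label{eq:Ft}
\frac12\tr\bigl(JF^{D^t}(X,Y)\bigr)=\sum_{a=1}^3R_t\bigl(\iota_t^{-1}X,\iota_t^{-1}Y,e_{2a-1},e_{2a}\bigr).
\end{equation}

The variation $\dot\Gamma$ of the Levi-Civita connection is given by
\[
g(t)(\dot\Gamma_XU,V)=-(\nabla_X\Ric)(U,V)-(\nabla_U\Ric)(X,V)+(\nabla_V\Ric)(X,U),
\]
where $\nabla$ and $\Ric$ refer to $g(t)$. Since $\partial_tB^t_X=\iota_t^{-1}(\dot\Gamma_X+\nabla_X\Ric^\sharp)\iota_t$, we obtain
\[
\ip{\partial_tB^t_XU}{V}=(\nabla_{\iota_tV}\Ric)(X,\iota_tU)-(\nabla_{\iota_tU}\Ric)(X,\iota_tV).
\]
Let $N_t(X)$ be the norm of the bilinear form $(U,V)\mapsto(\nabla_U\Ric)(X,V)$ at time $t$. Then
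\begin{equation}\label{eq:B}
|B^h_X|\le C\int_0^hN_t(X)\,dt,\qquad N_t(X)\le C\,t^{-1/2}|X|.
\end{equation}
Here the direction $X$ occupies a slot of the Ricci tensor. This allows us to use \eqref{eq:faceRic}.

We need a simple form of Hamilton's maximum principle. For a $g$-orthonormal frame $e$, let $R_t(e)$ be the tensor on $\R^6$ formed by the components of $R_t$ in that frame.

\begin{lemma}\label{lem:MP}
Let $\ell$ be a linear functional on algebraic curvature tensors on $\R^6$. Let $a,b\in\R$ and $0<h\le t_0$. Suppose that $\ell(R_0(e))>a$ for all frames $e$, and that $\ell(Q(R_t(e)))>b$ whenever $t\le h$ and $\ell(R_t(e))=a+bt$. Then
\[
\ell(R_t(e))>a+bt\qquad\text{for all $e$ and all }t\in[0,h].
\]
\end{lemma}

\begin{proof}
Otherwise, since the frame bundle is compact, there is a first time $t>0$ at which equality holds for some frame $e$, based at a point $x$. There $\partial_t\ell(R_t(e))\le b$. Extend $e$ by $D^t$-parallel transport along the $g(t)$-geodesics from $x$. The function $\ell(R_t(e))$ has a local minimum at $x$, and its Laplacian at $x$ equals $\ell((\Delta_tR_t)(e))$. Thus \eqref{eq:evolution} gives $\partial_t\ell(R_t(e))>b$, a contradiction.
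\end{proof}

The next proposition concerns only the metric. No integrability is involved.

\begin{proposition}\label{prop:Flow}
For all sufficiently small $h>0$ the following holds. Let $(M^6,g)$ be closed, with
\[
\frac47-h^2\le K\le1.
\]
Then, for every $x\in M$, every orthogonal endomorphism $J$ of $T_xM$ with $J^2=-\mathrm{Id}$, and every unit vector $X\in T_xM$,
\begin{equation}\label{eq:goal}
\frac12\tr\bigl(JF^{D^h}(X,JX)\bigr)>|B^h_X|^2+|B^h_{JX}|^2.
\end{equation}
\end{proposition}

\begin{proof}
We first estimate the gain in curvature. We then show that the loss is of lower order along any sequence on which \eqref{eq:goal} fails.

\emph{Claim 1: For small $h$, all $t\in[0,h]$ and all frames $e$,}
\begin{equation}\label{eq:claim1}
\frac47-Ch\le K_{R_t}\le1+Ch,\qquad\rho(R_h;e)\ge5h.
\end{equation}

By \eqref{eq:Shi}, $Q(R_t)$ is uniformly bounded. The first assertion therefore follows from Lemma~\ref{lem:MP} with $\ell(R)=\pm R_{1212}$.

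For the second, take $\ell=\rho$, $a=-3h^2$ and $b=6$. By \eqref{eq:a}, $\rho(R_0;e)\ge-\frac73h^2>a$. Suppose that $h\le1/3$, and that $Ch$ and $6h$ are less than the constant $\eta$ of Corollary~\ref{cor:Eta}. Whenever $\rho(R_t;e)=a+bt$, the corollary gives $\rho(Q(R_t);e)>6$. Hence $\rho(R_h;e)>6h-3h^2\ge5h$. This proves Claim 1.

Suppose now that the proposition is false. Then there are $h_i\to0$, manifolds $(M_i,g_i)$ with $4/7-h_i^2\le K\le1$, and data $x_i,J_i,X_i$ for which \eqref{eq:goal} fails. Choose a frame $e$ at $x_i$ adapted to $J_i$, with $e_1=X_i$. We suppress the index $i$ on $e$, $\iota$, $R$, $B$ and $N$. By \eqref{eq:Ft}, the left side of \eqref{eq:goal} is $\rho(R_{h_i};e)+O(h_i)$. By \eqref{eq:B}, the right side is $O(h_i)$. Together with Claim 1, this shows that
\begin{equation}\label{eq:small}
\rho(R_{h_i};e)\longrightarrow0.
\end{equation}

\emph{Claim 2: Along a subsequence, for every $s\in(0,1]$ and $j=1,2$,}
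\begin{equation}\label{eq:claim2}
\Bigl|\Ric^\sharp_{g_i(sh_i)}e_j-\frac{32}7e_j\Bigr|\longrightarrow0,\qquad
\sqrt{h_i}\,N_{sh_i}(e_j)\longrightarrow0.
\end{equation}

Using the exponential map of $g_i(h_i)$, define
\[
\varphi_i(y)=\exp_{x_i}\Bigl(\sqrt{h_i}\sum_{k=1}^6y^k\,\iota_{h_i}e_k\Bigr).
\]
By the curvature bound, $\varphi_i$ is a local diffeomorphism on a ball in $\R^6$ whose radius tends to infinity. On this ball consider the Ricci flow
\[
\hat g_i(s)=h_i^{-1}\varphi_i^*g_i(sh_i),\qquad0<s\le1.
\]
By \eqref{eq:Shi},
\[
|\nabla^k\Rm_{\hat g_i(s)}|\le C_k\,h_i\,s^{-k/2}.
\]
The coordinates $y$ are normal coordinates for $\hat g_i(1)$. Thus $\hat g_i(1)$ converges smoothly on compact sets to the Euclidean metric. Integrating the Ricci flow equation gives the same convergence for $\hat g_i(s)$ on compact subsets of $\R^6\times(0,1]$; compare \cite{Ham95}.

Put $S_i(s)=h_i^{-1}\Rm_{\hat g_i(s)}$. In orthonormal frames, its components are those of $\Rm_{g_i(sh_i)}$. It satisfies
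\[
|\nabla^kS_i|\le C_k\,s^{-k/2},\qquad\partial_sS_i=\Delta_{\hat g_i(s)}S_i+h_i\,S_i*S_i,
\]
where $S_i*S_i$ is a universal quadratic expression. By the Arzel\`a--Ascoli theorem, a subsequence converges smoothly on compact subsets of $\R^6\times(0,1]$ to a field $S$ of algebraic curvature tensors. Each component of $S$ solves the Euclidean heat equation. By Claim 1,
\[
\frac47\le K_S\le1.
\]

By \eqref{eq:a}, the function
\[
u=S_{1212}+S_{1234}+S_{1256}
\]
is a nonnegative solution of the heat equation. By \eqref{eq:small}, it vanishes at $y=0$, $s=1$. The strong maximum principle gives $u\equiv0$ on $\R^6\times(0,1]$. Lemma~\ref{lem:Equality} therefore applies at every point, and
\[
\Ric(S)_{jk}\equiv\frac{32}7\delta_{jk}\qquad(j=1,2,\ 1\le k\le6).
\]
In particular, all spatial derivatives of these components vanish.

Now evaluate at $y=0$ and undo the scaling. Smooth convergence gives \eqref{eq:claim2} with $\iota_{h_i}e_j$ in place of $e_j$. Since $\iota_{h_i}e_j=e_j+O(h_i)$, the bounds \eqref{eq:Shi} allow us to replace it by $e_j$. This proves Claim 2.

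\emph{Claim 3: Along this subsequence, for $j=1,2$,}
\begin{equation}\label{eq:claim3}
|B^{h_i}_{e_j}|^2=o(h_i),\qquad
\iota_{h_i}^{-1}e_j=\Bigl(1-\frac{32}7h_i\Bigr)e_j+o(h_i).
\end{equation}

By \eqref{eq:B},
\[
h_i^{-1/2}|B^{h_i}_{e_j}|\le C\int_0^1\sqrt{h_i}\,N_{sh_i}(e_j)\,ds.
\]
The integrand is at most $Cs^{-1/2}$, and it tends to zero pointwise by Claim 2. The first assertion follows by dominated convergence. For the second, apply Claim 2 and dominated convergence to
\[
\iota_{h_i}^{-1}e_j=e_j-h_i\int_0^1\iota_{sh_i}^{-1}\,\Ric^\sharp_{g_i(sh_i)}e_j\,ds.
\]
This proves Claim 3.

Substituting \eqref{eq:claim3} in \eqref{eq:Ft} and using Claim 1, we find
\[
\frac12\tr\bigl(J_iF^{D^{h_i}}(e_1,e_2)\bigr)
=\Bigl(1-\frac{32}7h_i\Bigr)^2\rho(R_{h_i};e)+o(h_i)\ge4h_i
\]
for large $i$. The right side of \eqref{eq:goal} is $o(h_i)$ by Claim 3. Thus \eqref{eq:goal} holds for large $i$, contrary to the choice of the sequence.
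\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Fix $h>0$ as in Proposition~\ref{prop:Flow}, and set $\delta_0=4/7-h^2$. Let $g$ be a metric on $\Sph^6$ with $\delta_0\le K\le1$, and suppose that $J$ is an orthogonal complex structure for $g$. Since $D^h$ is a metric connection for $g$, Lemma~\ref{lem:Chern} provides a closed two-form $\gamma_{D^h}$ satisfying \eqref{eq:Chern}. By \eqref{eq:goal},
\[
\gamma_{D^h}(X,JX)>0\qquad\text{for every }X\ne0.
\]
This contradicts Lemma~\ref{lem:Taming}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:Main} assumes global pinching, because the flow is run for the same time at every point. We make no claim about pointwise pinching below $4/7$.
\end{remark}

\end{document}
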